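\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}

\title{On the length of trades in non-threshold Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tail}{\operatorname{tail}}
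\newcommand{\head}{\operatorname{head}}

\begin{document}

\maketitle

\begin{abstract}
A trade of length $k$ for a Boolean function consists of $k$ true points and $k$ false points, repetitions allowed, that have the same sum. A function is a threshold function exactly when it has no trade. We prove that there are non-threshold functions of $n$ variables whose shortest trade has length $n^{(1/2+o(1))n}$, which is as long as possible. In the language of simple games, this closes the gap between the linear lower bound and the superexponential upper bound of Gvozdeva and Slinko on the order of trade robustness that guarantees weightedness. We obtain the same asymptotics for their potent certificates and for the cancellation conditions of Kraft, Pratt and Seidenberg. The constructions rest on the M\"obius function method for coin weighing.
\end{abstract}

\section{Introduction}\label{intro}

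A Boolean function $F\colon\{0,1\}^n\to\{0,1\}$ is a \emph{threshold function} if a hyperplane strictly separates its true points from its false points. A \emph{trade} of \emph{length} $k\ge1$ for $F$ is a list of true points $x^1,\dots,x^k$ and a list of false points $y^1,\dots,y^k$, not necessarily distinct, such that
\[
  x^1+\dots+x^k=y^1+\dots+y^k.
\]
The function is \emph{$k$-asummable} if it has no trade of length at most $k$. Elgot~\cite{elgot} and Chow~\cite{chow} showed in 1961 that $F$ is a threshold function if and only if it has no trade at all.

For $n\ge2$, let $t(n)$ be the least $k$ such that every $k$-asummable function of $n$ variables is a threshold function. In other words, $t(n)$ is the largest length that the shortest trade of a non-threshold function can have. Our subject is the growth of $t(n)$. Throughout, logarithms are to base $2$.

The question goes back to the early days of threshold logic, when Winder~\cite{winder} proved that $t(n)$ is unbounded. It was taken up again in the theory of voting. A \emph{simple game} is a nonconstant monotone Boolean function, whose true points are the winning coalitions. In that setting threshold functions are called \emph{weighted}, and $k$-asummability is called \emph{$k$-trade robustness}. Taylor and Zwicker proved that $t(n)\le2^{2^n}$~\cite{tz92}, and used magic squares to obtain a lower bound of order $\sqrt n$~\cite{tz95}. Gvozdeva and Slinko~\cite{gs} raised the lower bound to about $n/2$ and reduced the upper bound to $(n+1)n^{n/2}$. Kawana and Matsui~\cite{km} then improved the upper bound by an exponential factor. We are not aware of any earlier superlinear lower bound.

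The corresponding question about weights has been answered: H\aa stad~\cite{hastad} and Alon and Vu~\cite{av} constructed threshold functions that need integer weights of size $n^{(1/2+o(1))n}$. The ill-conditioned matrices of~\cite{av} also give sets of points of the cube whose only affine relation has coefficients of this size. Such a set yields only a \emph{partial} function without short trades. One must still assign values to the other points of the cube, and any of them may create a short trade. Overcoming this obstacle at no cost in the exponent is the main task of this paper.

Two other representation problems lead to questions of the same kind. Gvozdeva and Slinko~\cite{gs} characterized roughly weighted games by the absence of so-called potent trades, and left a similar gap between a linear and a superexponential bound on their length. Kraft, Pratt and Seidenberg~\cite{kps}, answering a question of de Finetti, characterized the orders on subsets that come from a probability measure by the absence of cancellations. Fishburn~\cite{fishburn96,fishburn97} showed that the number of \emph{distinct} comparisons needed in a cancellation is, in the worst case, between $n-1$ and $n+1$. We shall count the comparisons with multiplicity.

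We bound $t(n)$ from below in Section~\ref{lb} and from above in Section~\ref{ub}. Together the bounds give
\[
  t(n)=n^{(1/2+o(1))n}.
\]
In Section~\ref{tight} we prove the same formula for potent trades and for cancellations. Section~\ref{open} lists what remains open.

\section{A lower bound on $t(n)$}\label{lb}

Our main result is the following.

\begin{theorem}\label{main}
For every sufficiently large $n$, there is a non-threshold function of $n$ variables all of whose trades have length at least $n^{\gamma n}$, where
\[
  \gamma=\frac12-O\left(\frac{\log\log n}{\log n}\right).
\]
\end{theorem}

\begin{remark}\label{monotone}
The function can be taken to be a simple game. Suppose that changing some variable from $0$ to $1$ turns a true point $x$ into a false point $x'$, and a false point $y$ into a true point $y'$. Then $x+y'=x'+y$ is a trade of length $2$. Hence a $2$-asummable function becomes monotone once some of its variables are negated, and negating variables preserves trades.
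\end{remark}

The proof starts from the method of Lindstr\"om~\cite{lind65,lind69,lind71} for coin weighing, in the form used by Jiang and Polyanskii~\cite{jp} to resolve Cartesian powers of a graph. Its key observation is that a $\{0,1\}$-valued function of $i\wedge j$ can have a very large M\"obius coefficient at $j$ while all of its later coefficients vanish. In~\cite{jp} the large coefficients serve as place values in a number system. Here they will be multiplied together along a recurrence.

We first fix notation. For $x,y\in\N=\{0,1,\dots\}$, let $x\wedge y$ be their bitwise AND, write $x\preceq y$ if $x\wedge y=x$, and let $\nu(x)$ be the number of ones in the binary expansion of $x$. The M\"obius function of this order is $\mu(x,y)=(-1)^{\nu(y)-\nu(x)}$ for $x\preceq y$. We write $[\,\cdot\,]$ for the indicator of a statement. The set $I=\{0,\dots,b-1\}$ is closed downwards under $\preceq$. By M\"obius inversion, every $f\in\R^I$ has the expansion
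\[
  f=\sum_{s\in I}\hat f(s)\zeta_s,\qquad\text{where}\quad \zeta_s(i)=[s\preceq i]\quad\text{and}\quad\hat f(s)=\sum_{i\preceq s}\mu(i,s)f(i).
\]

\begin{lemma}[Lindstr\"om~\cite{lind69}]\label{mobius}
If $f(i)$ depends only on $i\wedge j$, then $\hat f(s)=0$ unless $s\preceq j$.
\end{lemma}

Indeed, if $s$ has a binary digit that $j$ lacks, then toggling this digit in $i$ cancels the terms of $\hat f(s)$ in pairs. We also need a crude form of the estimate of Bellman and Shapiro~\cite{bs} for digit sums. For each $r<\lfloor\log b\rfloor$, at least $b/2-2^r$ elements of $I$ contain the digit $2^r$, and so
\begin{equation}\label{digits}
  \sum_{j\in I}\nu(j)\ge\tfrac12b\log b-\tfrac32b.
\end{equation}

The next lemma provides our basic building block. It is a variant of the constructions in~\cite{hastad,av}, for which the M\"obius function gives a short proof.

\begin{lemma}\label{block}
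Let $b\ge18$ be even. There exist $v\in\Z^I$, an integer $R\ge2$, and vectors $f_0,\dots,f_{b-2},\alpha,\beta\in\{0,1\}^I$ such that
\begin{enumerate}[nosep,label=(\alph*)]
  \item $f_0=\one$, and $f_0,\dots,f_{b-2}$ form a basis of the orthogonal complement of $v$;
  \item $\ip v\alpha=1$, $\ip v\beta=-R$, and $\log R\ge\frac12b\log b-4b$;
  \item $\abs{v_i}\ge2$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{j\in I:\nu(j)\ge2\}$. Its least element is $3$ and its largest is $b-1$. For $j\in J\setminus\{b-1\}$, let $j'$ be the next element of $J$. Either $j$ and $j'$ have the same leading digit, or they are $2^r-1$ and $2^r+1$ for some $r$. In both cases we can choose a power of two $u$ with $u\preceq j\wedge j'$. Define
\[
  g_j(i)=[\,u\npreceq i\text{ and }\nu(i\wedge j)+\nu(j')\text{ is odd}\,].
\]
The vector $\zeta_{j'}+g_j$ lies in $\{0,1\}^I$, because $j'\preceq i$ implies $u\preceq i$.

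By Lemma~\ref{mobius}, $\hat g_j(s)=0$ unless $s\preceq j$. For $s\preceq j$, all nonzero terms of $\hat g_j(s)$ have the same sign. More precisely,
\begin{equation}\label{coef}
  \hat g_j(s)=(-1)^{\nu(s)+\nu(j')+1}N_j(s),\qquad\text{where }N_j(s)=\abs{\{i\preceq s:g_j(i)=1\}}.
\end{equation}
Note that $N_j(j)=2^{\nu(j)-2}$. Define nonnegative integers $a_s$, for $s\in I$, by $a_s=0$ for $s\notin J$, $a_3=1$, and
\begin{equation}\label{rec}
  a_{j'}=\sum_{s\preceq j}N_j(s)a_s\ \ge\ 2^{\nu(j)-2}a_j.
\end{equation}
Put $v_i=(-1)^{\nu(i)}\sum_{s\in I,\,s\succeq i}a_s$. For instance, with $b=8$ this recipe gives $a_3=a_5=a_6=a_7=1$ and $v=(4,-3,-3,2,-3,2,2,-1)$.

M\"obius inversion yields $\ip v{\zeta_s}=(-1)^{\nu(s)}a_s$. Thus $v$ is orthogonal to $\zeta_s$ for $s\notin J$, and in particular to $\zeta_0=\one$. By \eqref{coef} and \eqref{rec},
\[
  \ip v{\zeta_{j'}+g_j}=(-1)^{\nu(j')}\Big(a_{j'}-\sum_{s\preceq j}N_j(s)a_s\Big)=0.
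\]
We have found $b-1$ vectors in $\{0,1\}^I$ orthogonal to $v\ne0$. They are linearly independent, since their last nonzero M\"obius coefficients are in distinct positions. This proves (a).

Take $\alpha=\zeta_3$ and $R=a_{b-1}$, and let $\beta$ be whichever of $\zeta_{b-1}$ and $\one-\zeta_{b-1}$ has inner product $-R$ with $v$. As $\nu(j)-2<0$ for $j\notin J$, it follows from \eqref{rec} and \eqref{digits} that
\[
  \log R\ge\sum_{j=0}^{b-2}(\nu(j)-2)\ge\tfrac12b\log b-\tfrac32b-\nu(b-1)-2b\ge\tfrac12b\log b-4b.
\]
Finally, \eqref{rec} shows that $a_j\ge2$ for every $j\in J$ with $j\ge9$, so $R\ge2$. Each $i\in I$ satisfies $i\preceq j$ for some such $j$: take $j=15$ if $i<16$, and otherwise take the odd one of $i$ and $i+1$. This gives (b) and (c).
\end{proof}

We next connect many copies of the block in series, so that their ratios $R$ multiply. Because the copies are identical, a few extra coordinates shared by all of them suffice to keep every unwanted point of the cube out of the affine hull.

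\begin{proposition}\label{isolated}
Let $b$ and $R$ be as in Lemma~\ref{block}, and let $\ell\ge3$. For some
\[
  d\le\big(\ell+4+2\lceil\log(\ell+2)\rceil\big)(b+1),
\]
there are a set $\cP\subset\{0,1\}^d$ and a vector $\lambda\in\Z^{\cP}$ without zero entries such that
\begin{enumerate}[nosep,label=(\alph*)]
  \item the affine hull of $\cP$ contains no other point of $\{0,1\}^d$;
  \item a vector $\kappa\in\Z^{\cP}$ satisfies $\sum_P\kappa_PP=0$ if and only if it is an integer multiple of $\lambda$;
  \item $\sum_P\lambda_P=0$ and $\norm\lambda_1\ge2R^\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the directed graph on the vertices $0,1,\dots,\ell$ whose set of arcs $E$ consists of
\[
  e_0=(1,0),\qquad e_h=(h-1,h)\ \text{ for }1\le h\le\ell,\qquad e_{\ell+1}=(\ell,\ell-1).
\]
The two ends of every arc have opposite parities. Give the arcs distinct binary labels of length $\lceil\log(\ell+2)\rceil$, and let $\cC$ be the family of subsets of $E$ obtained by prescribing one digit of the label. Then $\abs\cC\le2\lceil\log(\ell+2)\rceil$, and for any two distinct arcs there is a member of $\cC$ that contains the first but not the second.

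For $e\in E$ and $i\in I$, define the point $P(e,i)$ by Table~\ref{coords}, in which congruences are modulo $2$. Let $\cP$ be the set of these points. They are distinct, their entries are $0$ or $1$, and the number of coordinates is
\[
  d=(\ell+2)(b-1)+2(\ell+1)+2b+\abs\cC(b-2)\le(\ell+4+\abs\cC)(b+1).
\]

\begin{table}[t]
  \centering
  {\renewcommand{\arraystretch}{1.3}
  \begin{tabular}{cll}
    coordinate & range & value at $P(e,i)$\\
    \hline
    $z_{e',k}$ & $e'\in E$, \ $0\le k\le b-2$ & $[e=e']\,f_k(i)$\\
    $z_h$ & $0\le h\le\ell$ & $[\tail e=h]\,\alpha(i)+[\head e=h]\,\beta(i)$\\
    $z^{\pi}_{i'}$ & $\pi\in\{0,1\}$, \ $i'\in I$ & $[\tail e\equiv\pi]\,[i=i']$\\
    $\bar z_h$ & $0\le h\le\ell$ & $[h\text{ is an end of }e]-z_h$\\
    $\bar z_{C,k}$ & $C\in\cC$, \ $1\le k\le b-2$ & $[e\in C]\,(1-f_k(i))$
  \end{tabular}}
  \caption{The coordinates of the point $P(e,i)$.}\label{coords}
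\end{table}

Since $f_0=\one$, the coordinates $z_{e,0}$ record the arc, and $\sum_ez_{e,0}=1$ on the affine hull of $\cP$. The following equations hold at every point of $\cP$, and therefore on its linear span:
\begin{subequations}
\begin{align}
  \bar z_h&=\sum_{e\ni h}z_{e,0}-z_h,\label{ra}\\
  \bar z_{C,k}&=\sum_{e\in C}(z_{e,0}-z_{e,k}),\label{rb}\\
  \sum_{\tail e\equiv\pi}z_{e,k}&=\sum_{i\in I}f_k(i)z^\pi_i,\label{rc}\\
  \sum_{h\equiv\pi}z_h&=\sum_{i\in I}\alpha(i)z^\pi_i+\sum_{i\in I}\beta(i)z^{1-\pi}_i.\label{rd}
\end{align}
\end{subequations}

To prove (a), let $z\in\{0,1\}^d$ lie in the affine hull. Exactly one arc $e^*$ has $z_{e^*,0}=1$. Let $\pi$ be the parity of its tail. By \eqref{rc} with $k=0$, applied to both parities, all the $z^{1-\pi}_i$ vanish and exactly one $i^*$ has $z^\pi_{i^*}=1$.

If $C\in\cC$ does not contain $e^*$, then \eqref{rb} reads $\bar z_{C,k}=-\sum_{e\in C}z_{e,k}$. All coordinates are nonnegative, so $z_{e,k}=0$ for every $e\in C$. By the choice of $\cC$, we get $z_{e,k}=0$ for every $e\ne e^*$, and then \eqref{rc} gives $z_{e^*,k}=f_k(i^*)$. In the same way, \eqref{ra} shows that $z_h=0$ unless $h$ is an end of $e^*$. Now \eqref{rd}, applied to both parities, shows that $z_h$ equals $\alpha(i^*)$ at the tail of $e^*$ and $\beta(i^*)$ at its head. The remaining coordinates are determined by \eqref{ra} and \eqref{rb}. Hence $z=P(e^*,i^*)$.

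We turn to the linear relations. Let $z=\sum_{e,i}\kappa(e,i)P(e,i)$ with real coefficients. By Lemma~\ref{block}(a), the coordinates $z_{e,k}$ all vanish if and only if there are reals $\xi_e$ with $\kappa(e,i)=\xi_ev_i$. Given this, by Lemma~\ref{block}(b), the coordinates $z_h$ all vanish if and only if
\begin{equation}\label{flow}
  \sum_{\tail e=h}\xi_e=R\sum_{\head e=h}\xi_e\qquad\text{for }0\le h\le\ell.
\end{equation}
The other coordinates then vanish as well. For $\bar z_h$ and $\bar z_{C,k}$, this follows from \eqref{ra} and \eqref{rb}. For the rest, observe that $z^\pi_i=v_iX_\pi$, where $X_\pi=\sum_{\tail e\equiv\pi}\xi_e$. Summing \eqref{flow} over the vertices of each parity gives $X_0=RX_1$ and $X_1=RX_0$, so $X_0=X_1=0$.

Writing $\xi_h$ for $\xi_{e_h}$, the system \eqref{flow} becomes
\begin{gather*}
  \xi_1=R\xi_0,\qquad\xi_2+\xi_0=R\xi_1,\qquad\xi_{h+1}=R\xi_h\quad(2\le h\le\ell-2),\\
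  \xi_\ell=R(\xi_{\ell-1}+\xi_{\ell+1}),\qquad\xi_{\ell+1}=R\xi_\ell.
\end{gather*}
Since $R^2\ne1$, its solutions are exactly the real multiples of
\[
  \xi_0=1,\quad\xi_1=R,\quad\xi_h=(R^2-1)R^{h-2}\ \ (2\le h\le\ell-1),\quad\xi_\ell=-R^{\ell-2},\quad\xi_{\ell+1}=-R^{\ell-1}.
\]
Set $\lambda(e,i)=\xi_ev_i$ for this solution. The entries of $\lambda$ are nonzero integers, and they sum to zero because $\ip v\one=0$. Moreover,
\[
  \sum_i\lambda(e_0,i)\alpha(i)=1\qquad\text{and}\qquad\sum_i\lambda(e_{\ell+1},i)\beta(i)=R^\ell.
\]
The first identity shows that $\tau\lambda$ is integral only when $\tau\in\Z$, which proves (b). The second shows that the positive entries of $\lambda$ sum to at least $R^\ell$, which proves (c).
\end{proof}

It remains to break the ties on a hyperplane through $\cP$, as is done in the examples of~\cite{tz95,gs}.

\begin{proof}[Proof of Theorem~\ref{main}]
Set
\[
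  b=2\left\lfloor\frac n{2\log n}\right\rfloor\qquad\text{and}\qquad\ell=\left\lfloor\frac n{b+1}\right\rfloor-4-2\lceil\log(2\log n)\rceil.
\]
For large $n$ we have $b\ge18$ and $5\le\ell+2\le2\log n$. So Proposition~\ref{isolated} applies with $d\le n$, and after appending zero coordinates we may assume that $d=n$.

Consider the vector space of affine functions that vanish on $\cP$. By Proposition~\ref{isolated}(a), vanishing at a given point of $\{0,1\}^n\setminus\cP$ defines a proper subspace. Hence some function $\varphi$ in this space vanishes at no such point. Define
\[
  F(x)=\begin{cases}[\varphi(x)>0]&\text{if }x\notin\cP,\\ [\lambda_x>0]&\text{if }x\in\cP.\end{cases}
\]
Listing every $P\in\cP$ with multiplicity $\abs{\lambda_P}$ gives a trade, so $F$ is not a threshold function.

Now take any trade $x^1,\dots,x^k$, $y^1,\dots,y^k$. We have $\sum_j\varphi(x^j)=\sum_j\varphi(y^j)$, where each term on the left is nonnegative and each term on the right is nonpositive. Thus every term is zero, and every point of the trade belongs to $\cP$. Count the true points with positive multiplicity and the false points with negative multiplicity. This gives a nonzero $\kappa\in\Z^\cP$ with $\sum_P\kappa_PP=0$, and so $2k=\norm\kappa_1\ge\norm\lambda_1\ge2R^\ell$.

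Finally, $\ell b=n-O(n\log\log n/\log n)$ and $\log b=\log n-O(\log\log n)$. Therefore
\[
  \log k\ge\ell b\left(\tfrac12\log b-4\right)=\tfrac12n\log n-O(n\log\log n).\qedhere
\]
\end{proof}

\section{An upper bound on $t(n)$}\label{ub}

The matching upper bound is known, in somewhat sharper forms~\cite{gs,km}. We include the standard argument because it is used twice more in Section~\ref{tight}.

\begin{lemma}\label{cramer}
Let $z\in Z\subseteq\{0,\pm1\}^d$. Suppose that some nonnegative combination of $Z$, with a positive coefficient on $z$, equals zero. Then there is such a combination whose coefficients are integers with sum at most $(d+1)d^{d/2}$.
\end{lemma}

\begin{proof}
We may assume that $z\ne0$. By Carath\'eodory's theorem, $-z$ is a nonnegative combination of $r\le d$ linearly independent vectors of $Z\setminus\{z\}$. Apply Cramer's rule to a nonsingular $r\times r$ submatrix and clear denominators. Each of the resulting $r+1$ coefficients is the absolute value of an $r\times r$ determinant with entries in $\{0,\pm1\}$, which is at most $d^{d/2}$ by Hadamard's inequality.
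\end{proof}

\begin{corollary}\label{asymp}
We have $\log t(n)=\frac12n\log n+O(n\log\log n)$. The same holds if $t(n)$ is defined using simple games only.
\end{corollary}

\begin{proof}
The lower bound comes from Theorem~\ref{main} and Remark~\ref{monotone}. For the upper bound, let $Z\subset\{0,\pm1\}^{n+1}$ consist of $(x,1)$ for the true points $x$ and $-(y,1)$ for the false points $y$. Trades of length $k$ are the same as vanishing nonnegative integer combinations of $Z$ whose coefficients sum to $2k$. By Lemma~\ref{cramer}, a function that has a trade has one of length at most $\frac12(n+2)(n+1)^{(n+1)/2}$.
\end{proof}

\section{Two other asymptotically tight problems}\label{tight}

A simple game is \emph{roughly weighted} if there are $w\in\R_{\ge0}^n$ and $q\in\R$, not all zero, such that $\ip wx\ge q$ at all true points and $\ip wx\le q$ at all false points. A trade is \emph{potent} if $\one$ is among its true points and $\zero$ is among its false points. Gvozdeva and Slinko~\cite{gs} proved that a simple game is roughly weighted if and only if it has no potent trade. Let $p(n)$ be the largest length of a shortest potent trade, over the simple games with $n$ players that are not roughly weighted. In this problem a single block is enough.

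\begin{theorem}\label{potent}
We have $\log p(n)=\frac12n\log n+O(n)$.
\end{theorem}

\begin{proof}
For the upper bound, take $Z$ as in Corollary~\ref{asymp}. Apply Lemma~\ref{cramer} once with $z=(\one,1)$ and once with $z=-(\zero,1)$, and add the two relations.

For the lower bound, note that adding a player on whom the game does not depend leaves the length of the shortest potent trade unchanged. So we may assume that $n\ge18$ is even. Apply Lemma~\ref{block} with $b=n$, and define $F\colon\{0,1\}^I\to\{0,1\}$ by
\[
  F(x)=[\,\ip vx\ge0\text{ and }x\notin\{\zero,\one,\alpha\}\,].
\]
Then $\ip vx\ge0$ at true points and $\ip vx\le1$ at false points. Since $\abs{v_i}\ge2$ for all $i$, negating the variables with $v_i<0$ turns $F$ into a simple game $G$. We keep working in the original variables. The full coalition of $G$ corresponds to the indicator vector $x^+$ of $\{i:v_i>0\}$, and the empty coalition corresponds to $\one-x^+$. Their inner products with $v$ are $W$ and $-W$, where $W=\frac12\norm v_1\ge R$.

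We claim that $G$ is not roughly weighted. Otherwise some nonzero affine function $\varphi$ is nonnegative at the true points of $F$ and nonpositive at its false points. For $1\le k\le b-2$, both $f_k$ and $\one-f_k$ are true, so
\[
  0\le\varphi(f_k)+\varphi(\one-f_k)=\varphi(\zero)+\varphi(\one)\le0,
\]
and all four values vanish. Thus $\varphi$ is linear and vanishes on the orthogonal complement of $v$, that is, $\varphi=\tau\ip v\cdot$ for some real $\tau$. Since $\alpha$ is false, $\tau\le0$, and since $x^+$ is true, $\tau\ge0$. Hence $\varphi=0$, a contradiction.

Now take a potent trade of length $k$, and pair both of its sides with $v$. The true side gives at least $W$, and the false side gives at most $k-1-W$. Therefore $k>2W\ge2R$, and Lemma~\ref{block}(b) completes the proof.
\end{proof}

A \emph{comparative probability order} is a strict linear order $<$ on the subsets of $\{1,\dots,n\}$ with two properties: $\emptyset<A$ for every nonempty $A$, and $A<B$ is equivalent to $A\cup C<B\cup C$ whenever $C$ is disjoint from $A\cup B$. A \emph{cancellation} of length $k\ge1$ is a list of comparisons $A_1<B_1,\dots,A_k<B_k$, not necessarily distinct, with $\sum_j\one_{A_j}=\sum_j\one_{B_j}$. Kraft, Pratt and Seidenberg~\cite{kps} proved that the order is induced by a probability measure if and only if it has no cancellation. Let $c(n)$ be the largest length of a shortest cancellation, over the orders that have one.

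\begin{theorem}\label{cancel}
We have $\log c(n)=\frac12n\log n+O(n\sqrt{\log n})$.
\end{theorem}

A comparison is a vector in $\{0,\pm1\}^n$, so nonnegativity is no longer available to exclude unwanted points. We replace it by coin weighing. The following lemma is due to Lindstr\"om~\cite{lind65}, and the proof is the M\"obius function argument of~\cite{lind71,jp}.

\begin{lemma}\label{detect}
Every finite set $E$ with $\abs E\ge2$ has a family $\cD$ of $O(\abs E/\log\abs E)$ subsets with the following property: if $y\in\{0,\pm1,\pm2\}^E$ and $\sum_{e\in D}y_e=0$ for all $D\in\cD$, then $y=0$.
\end{lemma}

\begin{proof}
By \eqref{digits}, there are $\Omega(m\log m)$ pairs $(j,k)\in\N^2$ with $1\le j<m$ and $3^k\le2^{\nu(j)-1}$. So for some $m=O(\abs E/\log\abs E)$ we may regard $E$ as a set of such pairs. For $e=(j,k)$, choose $3^k$ of the $2^{\nu(j)-1}$ elements $s\preceq j$ with $\mu(s,j)=1$, and let $g_e(i)$ indicate whether $i\wedge j$ is one of them. Then $\hat g_e(j)=3^k$. Let $\cD$ consist of the sets $\{e:g_e(i)=1\}$ for $0\le i<m$.

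Suppose that $\sum_ey_eg_e=0$ with $y\ne0$, and let $j$ be largest such that some $y_{(j,k)}$ is nonzero. By Lemma~\ref{mobius}, the M\"obius coefficient of the sum at $j$ is $\sum_k3^ky_{(j,k)}$. This is nonzero, because its lowest nonzero digit is not divisible by $3$. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancel}]
The upper bound is Lemma~\ref{cramer}, applied to the vectors $\one_B-\one_A$ with $A<B$.

For the lower bound, we keep the notation from the proof of Proposition~\ref{isolated}. Apply Lemma~\ref{detect} to the set of arcs $E$, and enlarge $\cD$ so that it contains $E$ and is closed under complements. Call the coordinates $z_{e,k}$ with $k\ge1$ \emph{private}. Extend each point $P\in\cP$ to a vector $\tilde P$ by appending the values of the following linear forms:
\begin{enumerate}[nosep,label=(\roman*)]
  \item $T=\sum_ez_{e,0}$;
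  \item $2z_\ast-T$, for each coordinate $z_\ast$ in Table~\ref{coords} that is not private;
  \item $\sum_{e\in D}(2z_{e,k}-z_{e,0})$, for each $D\in\cD$ and $1\le k\le b-2$.
\end{enumerate}
The vectors $\tilde P$ have entries in $\{0,\pm1\}$, and they satisfy the same linear relations as the points $P$. The total number of coordinates is $\ell b+O(\ell+\ell b/\log\ell)$. Take $\ell=\lceil2^{\sqrt{\log n}}\rceil$. Then some even $b=(1-O(1/\sqrt{\log n}))n/\ell$ makes this number at most $n$, and we pad with zeros to reach exactly $n$ coordinates. By Lemma~\ref{block}(b),
\begin{equation}\label{size}
  \log R^\ell\ge\tfrac12n\log n-O(n\sqrt{\log n}).
\end{equation}

Let $V$ be the linear span of the vectors $\tilde P$. We claim that the only elements of $V\cap\{0,\pm1\}^n$ are $0$ and the vectors $\pm\tilde P$. Let $z$ be such an element. By symmetry we may assume that $T\in\{0,1\}$. By (ii), each non-private coordinate from Table~\ref{coords} equals $0$ or $T$. Fix $k\ge1$, and write $\sigma(D)=\sum_{e\in D}z_{e,k}$.

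If $T=0$, then (iii) forces $\sigma(D)=0$ for all $D\in\cD$. So the private coordinates vanish by Lemma~\ref{detect}, and $z=0$.

If $T=1$, then exactly one arc $e^*$ has $z_{e^*,0}=1$. By (iii), $\sigma(E)\in\{0,1\}$, and $\sigma(D)=0$ for every $D\in\cD$ that misses $e^*$. Passing to complements, $\sigma(D)=\sigma(E)$ for every $D\in\cD$ that contains $e^*$. Applying Lemma~\ref{detect} to $y_e=z_{e,k}-\sigma(E)[e=e^*]$ shows that every $z_{e,k}$ is $0$ or $1$. Thus the coordinates from Table~\ref{coords} form a point of $\{0,1\}^d$, which lies in the affine hull of $\cP$ because $T=1$. The claim now follows from Proposition~\ref{isolated}(a).

Choose a linear form $\varphi$ that vanishes on $V$ and at no vector of $\{0,\pm1\}^n\setminus V$. Call $z\in\{0,\pm1\}^n$ \emph{positive} if $\varphi(z)>0$, or if $z=\operatorname{sgn}(\lambda_P)\tilde P$ for some $P\in\cP$. By the claim, for each $z\ne0$ exactly one of $z$ and $-z$ is positive.

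Suppose that $z$ and $z'$ are positive and that $z+z'\in\{0,\pm1\}^n$. If both were in $V$, the coordinate $T$ of $z+z'$ would be even, and the claim would give $z'=-z$, which is impossible. Hence $\varphi(z+z')>0$, and $z+z'$ is positive.

After changing the signs of some coordinates, we may assume that all standard basis vectors are positive. Declare that $A<B$ if $\one_B-\one_A$ is positive. By the previous paragraph, this relation is transitive and $\emptyset<A$ for nonempty $A$. It is therefore a comparative probability order, and its cancellations correspond to the lists of positive vectors with sum zero. The vector $\lambda$ provides one such list. In any such list $\varphi$ vanishes on every term, so the signed multiplicities form a nonzero integer relation among the vectors $\tilde P$. By Proposition~\ref{isolated}, the list has at least $2R^\ell$ terms, and \eqref{size} finishes the proof.
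\end{proof}

\section{Open problems}\label{open}

Theorem~\ref{potent} determines $p(n)$ up to a factor that is exponential in $n$, whereas Corollary~\ref{asymp} and Theorem~\ref{cancel} are less precise. The loss comes from splitting the coordinates into $\ell$ blocks. The shared coordinates are negligible only when $\ell$ is large, but blocks of size $n/\ell$ cost a factor of about $\ell^{n/2}$. We expect that this loss can be avoided.

\begin{conjecture}
Both $\log t(n)$ and $\log c(n)$ are equal to $\frac12n\log n+O(n)$.
\end{conjecture}

The upper bound in~\cite{km} is the largest determinant of a $\{0,1\}$-matrix of order $n+1$, which is at most $2^{-n+o(n)}n^{n/2}$. It would be interesting to know whether $t(n)$ comes within a factor $2^{o(n)}$ of this bound.

\end{document}
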